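\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\BF}{\operatorname{BF}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
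\newcommand{\cl}[1]{\langle#1\rangle}

\title{A short proof of Matui's theorems on \\
products of shifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matui computed the abelianization of the topological full group
of a product of SFT groupoids, and classified these products.
We give short proofs of both theorems.
The AH exact sequence is obtained, for every minimal purely infinite groupoid,
by writing down an inverse of the index map.
The remaining $2$-torsion is detected by an explicit signature,
which counts inversions and takes values in $\Z_4$.
The classification follows from the fact that
an isomorphism of products splits into factors near a periodic point.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

An irreducible one-sided shift of finite type (SFT) with matrix $A$
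determines an \'etale groupoid $\G_A$ on a Cantor set.
The topological full groups $[[\G_A]]$ include
the Higman-Thompson groups $V_{k,r}$ (\cite{Hi74,M15}),
and those of the products $\G=\G_{A_1}\times\dots\times\G_{A_n}$ include
the higher dimensional Thompson groups $nV_{k,r}$ of M. G. Brin \cite{Br04}.
H. Matui \cite{M16} proved two main theorems about these products.
One classifies them up to isomorphism (\cite[Theorem 5.12]{M16}).
The other determines $[[\G]]_\ab$ (\cite[Theorems 5.8 and 5.23]{M16}).
It says that the AH sequence
\begin{equation}\label{AHseq}
H_0(\G)\otimes\Z_2\stackrel{j}{\longrightarrow}[[\G]]_\ab
\stackrel{I}{\longrightarrow}H_1(\G)\longrightarrow0
\end{equation}
is exact, and it identifies the kernel of $j$ and the resulting extension.
In this paper we reprove both theorems in full
(Theorem \ref{classify} and Theorem \ref{abel}).

In \cite{M16}, the exactness of \eqref{AHseq} comes from
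an induction on $n$ which uses a spectral sequence and
an analysis of transpositions.
X. Li \cite[Corollary E]{Li25} later proved it
for all minimal ample groupoids with comparison whose unit spaces
have no isolated points, as part of a longer exact sequence.
His proof uses algebraic $K$-theory spectra and homological stability,
extending the work of M. Szymik and N. Wahl \cite{SW19}.
We show that the minimal purely infinite case needs none of these tools
(Theorem \ref{AH}).
A nonnegative $1$-cycle can be read as an automorphism of
a disjoint union of clopen sets.
This automorphism is unique up to conjugation and permutations of the sheets,
and so it defines an inverse of the index map modulo $\Ima j$.

The finer information on $[[\G]]_\ab$ is obtained in \cite{M16}
from group presentations modelled on \cite{Br05,HM12},
an embedding theorem proved with Cuntz-Krieger algebras,
and a computation of the orders of lifts of the generators of $H_1(\G)$.
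We replace all three by one formula (Proposition \ref{signature}).
It counts the inversions of an element of $[[\G]]$
for the lexicographic order,
with integer-valued measures in place of cardinalities.
The resulting homomorphisms $[[\G]]\to\Z_4$ determine
the kernel of $j$ and the extension at the same time,
once it is known that certain transpositions are trivial in $[[\G]]_\ab$.
For that point we keep Matui's argument with three baker's maps
(Lemma \ref{vanish}).
Our formula extends Higman's sign on $V_{k,r}$ for odd $k$ (\cite{Hi74}).
The idea of measuring a set of inversions was used by O. Lacourte \cite{La20}
for groups of interval exchanges.

For the classification we also keep an idea of Matui,
namely to iterate contractions at a periodic point.
We use it at the outset to split the isomorphism (Proposition \ref{split}).
This removes the need for reductions to closed subsets and
for their essentially principal quotients.

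No result of \cite{M16} or \cite{Li25} is used in the proofs of the two theorems.
Besides textbook homological algebra,
we quote the homology and the classification of a single SFT groupoid
(Theorems \ref{onehomology} and \ref{oneclassify}), as \cite{M16} does.
The second of these enters only the classification.
We do not revisit the results of \cite{M16}
on almost finite groupoids or on $K$-groups.
Statement numbers in \cite{M16} refer to the arXiv version of December 2015.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{\'Etale groupoids}

We write $\Z_m=\Z/m\Z$, so that $\Z_0=\Z$.
Every \'etale groupoid $\G$ in this paper is second countable,
locally compact, Hausdorff and essentially principal,
and its unit space $X$ is a Cantor set.
By a $\G$-set we always mean a compact open set $U\subset\G$
on which the source map $s$ and the range map $r$ are injective.
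It induces a homeomorphism $\theta(U):s(U)\to r(U)$.
As $\G$ is essentially principal,
we may identify it with the groupoid of germs of the maps $\theta(U)$.
An isomorphism of two such groupoids is then the same thing as
a homeomorphism of the unit spaces
which carries the germs of one onto the germs of the other.
The maps $\theta(U)$ with $s(U)=r(U)=X$ form
the topological full group $[[\G]]$.
Its abelianization $[[\G]]_\ab$ is written additively.

\subsection{Homology groups}

The groups $H_k(\G)$ are the homology of
the complex $C_k(\G)=C_c(\G^{(k)},\Z)$ of the nerve of $\G$
(\cite[Section 3]{M12}).
This is a complex of free abelian groups.
The group $C_1(\G)$ is spanned by
the characteristic functions $1_U$ of $\G$-sets,
and $\partial_11_U=1_{s(U)}-1_{r(U)}$.
The image of $\partial_2$ is spanned by the functions
\begin{equation}\label{boundary}
1_U+1_V-1_{UV},\qquad s(U)=r(V).
\end{equation}
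We write $[E]\in H_0(\G)$ for the class of a clopen set $E\subset X$.
The index map $I:[[\G]]_\ab\to H_1(\G)$ sends the class of $\theta(U)$
to that of $1_U$.

We need two standard facts.
First, for complexes of free abelian groups,
any homomorphism of the homology groups is induced by a chain map,
and a chain map inducing an isomorphism is a homotopy equivalence
(\cite[Chapter II.4]{Do}).
Second, $C_k(\G_1\times\dots\times\G_n)=\bigotimes_dC_k(\G_d)$.
So, by the Eilenberg-Zilber theorem (\cite[Chapter VIII.8]{Mac}),
the Alexander-Whitney map
\[
C_*(\G_1\times\dots\times\G_n)\to C_*(\G_1)\otimes\dots\otimes C_*(\G_n)
\]
is a homotopy equivalence.
In degree zero it is the identity,
and in degree one it sends $1_{U_1\times\dots\times U_n}$ to
\begin{equation}\label{AW}
\sum_{d=1}^n1_{r(U_1)}\otimes\dots\otimes1_{r(U_{d-1})}\otimes1_{U_d}
\otimes1_{s(U_{d+1})}\otimes\dots\otimes1_{s(U_n)}.
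\end{equation}
In particular $H_0(\prod_d\G_d)=\bigotimes_dH_0(\G_d)$
and $[\prod_dE_d]=\bigotimes_d[E_d]$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Purely infinite groupoids}

In this section $\G$ is minimal and purely infinite, in the following sense:
for clopen sets $E,F\subset X$ with $F\neq\emptyset$,
some $\G$-set $U$ satisfies $s(U)=E$ and $r(U)\subset F$.
This agrees with the usual definition by \cite[Proposition 4.11]{M15}.

\begin{definition}
A \emph{stack} is a finite disjoint union $Y=E_1\sqcup\dots\sqcup E_k$
of clopen subsets of $X$, called its sheets.
It comes with a projection to $X$ and a class $[Y]=\sum_a[E_a]$.
A \emph{$\G$-embedding} is a continuous injection between stacks
which is locally given by maps $\theta(U)$ from one sheet to another.
A bijective one is a \emph{$\G$-isomorphism},
and $[[Y]]$ is the group of $\G$-automorphisms of $Y$.
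\end{definition}

Thus $[[X]]=[[\G]]$.
A non-empty clopen set can be cut into any number of non-empty clopen sets.
Hence every stack has a non-surjective $\G$-embedding
into every non-empty stack.
The next lemma is \cite[Theorem 4.2 (3), Lemma 4.3]{M16}.
We prove it by J. Cuntz's argument for $K_0$ (\cite{Cu81}).

\begin{lemma}\label{cancel}
Non-empty stacks with the same class in $H_0(\G)$ are $\G$-isomorphic.
Every class is represented by a non-empty clopen subset
of any given non-empty clopen set.
\end{lemma}
\begin{proof}
The $\G$-isomorphism classes of non-empty stacks form
a commutative semigroup $M$ under disjoint union.
By the remark above, $a+x=b$ is solvable for all $a,b\in M$,
so $M$ is a group.
Send a non-empty clopen set to its class in $M$, and the empty set to zero.
This assignment is additive and takes the same value on $s(U)$ and $r(U)$.
So it induces a homomorphism $H_0(\G)\to M$,
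which is inverse to $Y\mapsto[Y]$.
Both claims follow.
\end{proof}

For a $\G$-embedding $e:Y\to Z$ and $\gamma\in[[Y]]$,
let $e_*\gamma\in[[Z]]$ be $e\gamma e^{-1}$ on $e(Y)$
and the identity elsewhere.
The following is an elementary degree one case of
the invariance theorems in \cite{Li25,KLMMS}.

\begin{lemma}\label{stable}
There are homomorphisms $\cl{\,\cdot\,}:[[Y]]\to[[\G]]_\ab$,
one for each stack $Y$, such that
$\cl{e_*\gamma}=\cl{\gamma}$ for all $\G$-embeddings $e$,
and such that $\cl{\,\cdot\,}$ is the quotient map when $Y=X$.
\end{lemma}
\begin{proof}
Let $\cl{\gamma}$ be the class of $e_*\gamma$,
where $e:Y\to X$ is a non-surjective $\G$-embedding.
Let $f$ be another one.
If $e(Y)$ and $f(Y)$ are disjoint,
the involution exchanging $e(y)$ and $f(y)$ for all $y\in Y$
conjugates $e_*\gamma$ to $f_*\gamma$.
In general, choose $\G$-embeddings $e'$ into $X\setminus e(Y)$
and $f'$ into $X\setminus f(Y)$ with disjoint images,
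and apply this to $(e,e')$, $(e',f')$ and $(f',f)$.
So $\cl{\gamma}$ is well defined, and the first property follows.

The second property holds for every $\gamma\in[[\G]]$ which is the identity
on a non-empty clopen set $W$,
since $\gamma$ is the image of its restriction
under the inclusion $X\setminus W\to X$.
Such elements generate $[[\G]]$.
Indeed, for $\gamma\neq1$ choose a non-empty clopen set $W$
with $W\cap\gamma W=\emptyset$ and $W\cup\gamma W\neq X$.
Let $\tau$ be the involution which equals $\gamma$ on $W$
and is supported on $W\cup\gamma W$.
Then both $\tau$ and $\tau\gamma$ are of the required kind.
\end{proof}

In particular $\cl{\gamma\sqcup\gamma'}=\cl{\gamma}+\cl{\gamma'}$,
and $\cl{\,\cdot\,}$ is invariant under conjugation by $\G$-isomorphisms.
Let $\tau_E$ be the exchange of the two sheets of $E\sqcup E$.
Then $E\mapsto\cl{\tau_E}$ is additive, is killed by $2$,
and takes the same value on $s(U)$ and $r(U)$.
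So it defines a homomorphism $j:H_0(\G)\otimes\Z_2\to[[\G]]_\ab$.
We abbreviate $j(a\otimes\bar1)$ to $j(a)$.
If $s(U)$ and $r(U)$ are disjoint,
the transposition exchanging them by $\theta(U)$ has class $j([s(U)])$.
Hence $j$ is the map of \cite[Section 2.3]{M16} and \cite{Ne19}.

\begin{theorem}\label{AH}
The sequence \eqref{AHseq} is exact
for every minimal purely infinite groupoid $\G$.
\end{theorem}
\begin{proof}
A $\G$-isomorphism $f:Y\to Z$ has a germ in $\G$ at each point of $Y$.
Define $c(f)\in C_1(\G)$ by letting $c(f)(g)$ be
the number of points at which the germ is $g$.
By \eqref{boundary}, $c(ff')\equiv c(f)+c(f')$ and $c(\id)\equiv0$
modulo boundaries.
It follows that for $\gamma\in[[Y]]$
the cycle $c(\gamma)$ represents $I(\cl{\gamma})$.
In particular $I\circ j=0$.
We construct an inverse $D$ of the induced map $I:\Coker j\to H_1(\G)$.

We use one observation.
Let $W$ be $X$ or $\G$.
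A local homeomorphism $q$ from a stack $Y$ to $W$ is determined,
up to a homeomorphism over $W$, by the function $w\mapsto\#q^{-1}(w)$.
Indeed, cut $Y$ into clopen sets $Y_1,\dots,Y_k$ on which $q$ is injective,
and send $y\in Y_a$ to $(q(y),\#\{a'\leq a\mid q(y)\in q(Y_{a'})\})$.
This identifies $Y$ with $\{(w,l)\mid1\leq l\leq\#q^{-1}(w)\}$.

Let $z=\sum_a1_{U_a}$ be a nonnegative cycle.
The maps $\theta(U_a)$ form a $\G$-isomorphism
from $Y=\bigsqcup_as(U_a)$ to $Z=\bigsqcup_ar(U_a)$.
Since $\partial_1z=0$, the observation gives a homeomorphism $Z\to Y$ over $X$.
The composite $\gamma\in[[Y]]$ satisfies $c(\gamma)=z$.
Let $D(z)$ be the image of $\cl{\gamma}$ in $\Coker j$.

Suppose that $\gamma'\in[[Y']]$ also satisfies $c(\gamma')=z$.
The observation, applied to the germ maps $Y\to\G$ and $Y'\to\G$,
allows us to assume that $Y'=Y$ and
that $\gamma$ and $\gamma'$ have the same germ at every point.
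Then $\gamma'\gamma^{-1}$ commutes with the projection to $X$.
Over each member of a suitable clopen partition of $X$,
it is a fixed permutation of the sheets.
So it is a product of transpositions,
and $\cl{\gamma'}-\cl{\gamma}\in\Ima j$.
Thus $D(z)$ is well defined.

Taking disjoint unions shows that $D$ is additive.
Every cycle is a difference of nonnegative cycles,
because $1_U+1_{U^{-1}}$ is a cycle for every $\G$-set $U$.
So $D$ extends to a homomorphism on $\Ker\partial_1$.
For $U,V$ as in \eqref{boundary}, put $T=(UV)^{-1}$ and write
\[
1_U+1_V-1_{UV}=(1_U+1_V+1_T)-(1_T+1_{T^{-1}}).
\]
The first cycle comes from the automorphism of
$s(V)\sqcup s(U)\sqcup s(T)$ given by $V,U,T$,
which is conjugate to a cyclic permutation of three copies of $s(V)$.
The second comes from a transposition.
So $D$ vanishes on both, and $D$ is defined on $H_1(\G)$.
By construction it is inverse to $I$.
\end{proof}

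%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Products of SFT groupoids}

\subsection{Preliminaries}

Let $A$ be the adjacency matrix of a finite directed graph.
We always assume that $A$ is irreducible and not a permutation matrix.
The infinite paths form a Cantor set $X_A$.
The \emph{cylinder} $C_\alpha$ of a finite path $\alpha$ consists of
the infinite paths beginning with $\alpha$.
If $\alpha$ and $\alpha'$ end at the same vertex,
the map $C_\alpha\to C_{\alpha'}$, $\alpha y\mapsto\alpha'y$,
is called a \emph{prefix replacement}.
The SFT groupoid $\G_A$ is the groupoid of germs of prefix replacements.

\begin{theorem}[{\cite[Theorem 4.14]{M12}}]\label{onehomology}
We have $H_0(\G_A)\cong\BF(A^t)=\Coker(\id-A^t)$,
$H_1(\G_A)\cong\Ker(\id-A^t)$ and $H_k(\G_A)=0$ for $k\geq2$.
The class $[X_A]$ corresponds to the class $u_A$ of $(1,\dots,1)$.
\end{theorem}

We identify $H_0(\G_A)$ with $\BF(A^t)$.

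\begin{theorem}[{\cite{M15,MM14}}]\label{oneclassify}
Let $Y\subset X_A$ and $Z\subset X_B$ be non-empty clopen sets.
The reductions $\G_A|Y$ and $\G_B|Z$ are isomorphic if and only if
$\det(\id-A)=\det(\id-B)$ and
some isomorphism $\BF(A^t)\to\BF(B^t)$ sends $[Y]$ to $[Z]$.
\end{theorem}

The `if' part is \cite[Theorem 6.2]{M15}.
Together with \cite[Lemma 3.7]{MM14}, it shows that each reduction is
an SFT groupoid with the same invariants,
and then the `only if' part is \cite[Theorem 3.6]{MM14}.

From now on $\G=\G_{A_1}\times\dots\times\G_{A_n}$,
with unit space $X=X_{A_1}\times\dots\times X_{A_n}$.
A \emph{box} is a product $R=R_1\times\dots\times R_n$ of cylinders,
and a \emph{box map} is a product of prefix replacements.
The groupoid $\G$ consists of the germs of box maps.
By irreducibility, any box can be sent into any other by a box map.
Since $X$ has no isolated points,
it follows that $\G$ is minimal and purely infinite.

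\subsection{Homology groups}\label{homology}

Fix decompositions $H_0(\G_{A_d})=\bigoplus_i\Z_{m(d,i)}$
with $m(d,i)\in\{0,2,3,\dots\}$,
and let $a_{d,i}$ be a generator of the $i$-th summand.
Let $J$ be the set of all tuples $\bi=(i_1,\dots,i_n)$ of indices.
Put $a_\bi=\bigotimes_da_{d,i_d}$ and $S(\bi)=\Z a_\bi$,
so that $H_0(\G)=\bigoplus_{\bi\in J}S(\bi)$.

Let $P_{d,i}$ be the complex $\Z\to\Z$, in degrees one and zero,
whose differential is multiplication by $m(d,i)$.
By Theorem \ref{onehomology}, $H_1(\G_{A_d})$ is free
of the same rank as $H_0(\G_{A_d})$.
So there is a homotopy equivalence $C_*(\G_{A_d})\to\bigoplus_iP_{d,i}$
sending $a_{d,i}$ to the standard generator of $H_0(P_{d,i})$.
Write $\mu_{d,i}$ and $\eta_{d,i}$ for its $i$-th components
in degrees zero and one, regarded as additive functions of sets.
Then
\begin{equation}\label{mueta}
\mu_{d,i}(s(U))-\mu_{d,i}(r(U))=m(d,i)\,\eta_{d,i}(U),
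\end{equation}
and the induced map $H_0(\G_{A_d})\to\Z_{m(d,i)}$ is the $i$-th coordinate.
The Alexander-Whitney map now gives
\[
H_*(\G)\cong\bigoplus_{\bi\in J}H_*(P_\bi),\qquad
P_\bi=P_{1,i_1}\otimes\dots\otimes P_{n,i_n}.
\]
(Complexes of this kind appear for higher rank graphs in \cite{FKPS19}.)

When $\bi$ is fixed, we write $m_d,\mu_d,\eta_d$
for $m(d,i_d),\mu_{d,i_d},\eta_{d,i_d}$,
and put $g=\gcd(m_1,\dots,m_n)$.
The complex $P_\bi$ is the Koszul complex of $(m_1,\dots,m_n)$,
and its $1$-cycles form the group
$Z_\bi=\{z\in\Z^n\mid\sum_dm_dz_d=0\}$.
A change of basis of $\Z^n$ turns $(m_1,\dots,m_n)$ into $(g,0,\dots,0)$,
whence $H_1(P_\bi)=Z_\bi/gZ_\bi$.

Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$,
and let $g_d=\gcd(m_{d+1},\dots,m_n)$, with $g_n=0$.
If $m_d=0$, put $z^{(d)}=e_d$.
If $m_d\neq0$ and $g_d\neq0$, choose $w$ in the span of $e_{d+1},\dots,e_n$
with $\sum_lm_lw_l=g_d$, and put
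\begin{equation}\label{basis}
z^{(d)}=\frac{g_d}{\gcd(m_d,g_d)}\,e_d-\frac{m_d}{\gcd(m_d,g_d)}\,w.
\end{equation}
These vectors form a triangular basis of $Z_\bi$,
because a cycle whose first $d-1$ coordinates vanish
satisfies $m_dz_d\in g_d\Z$.
As $\bi$ varies, the vectors of the first kind span the K\"unneth subgroup
\[
L=\bigoplus_{q_1+\dots+q_n=1}
H_{q_1}(\G_{A_1})\otimes\dots\otimes H_{q_n}(\G_{A_n}).
\]
The vector \eqref{basis} is the usual cycle representing a generator of
\[
T_d(\bi)=\Z_{m_1}\otimes\dots\otimes\Z_{m_{d-1}}\otimes
\Tor(\Z_{m_d},\Z_{m_{d+1}}\otimes\dots\otimes\Z_{m_n})\cong\Z_g.
\]
If $m_d=0$ or $g_d=0$, the group $T_d(\bi)$ is zero.
We have thus fixed a splitting of the K\"unneth formula:
\begin{equation}\label{Kunneth}
H_1(\G)=L\oplus\bigoplus_{d=1}^{n-1}\bigoplus_{\bi\in J}T_d(\bi).
\end{equation}

\subsection{Classification}

In this subsection $\H=\G_{B_1}\times\dots\times\G_{B_m}$ is
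a second product of SFT groupoids.

\begin{proposition}\label{split}
Let $\pi:\G\to\H$ be an isomorphism.
Then $m=n$, and after a permutation of the factors of $\H$
there are a box $R$, clopen sets $D_d\subset X_{B_d}$ and
isomorphisms $\pi_d:\G_{A_d}|R_d\to\G_{B_d}|D_d$
such that $\pi=\pi_1\times\dots\times\pi_n$ on $R$.
\end{proposition}
\begin{proof}
Call the germ of a map $\theta$ at a fixed point $x$ \emph{stable}
if $x$ has arbitrarily small neighborhoods $W$ with $\theta(W)\subset W$.
In an SFT groupoid the isotropy group at $x$ is trivial
unless $x=\alpha\delta\delta\cdots$ is eventually periodic.
In that case, if $\delta$ is as short as possible,
the group is infinite cyclic,
generated by the germ of $\theta:\alpha y\mapsto\alpha\delta y$.
The cylinders $\theta^k(C_\alpha)$ decrease to $\{x\}$,
and $x$ is not isolated.
So $\theta^k$ is stable exactly when $k\geq0$.
A product of germs is stable exactly when all its factors are,
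as one sees by projecting $W$.
Hence the stable germs of $\G$ at $x\in X$ form a free commutative monoid,
with one generator for each eventually periodic coordinate of $x$.
Since $\pi$ preserves these monoids,
comparing their largest ranks gives $m=n$.

Take $x$ with all coordinates periodic, and put $y=\pi(x)$.
Let $\theta_d$ and $\theta'_d$ be the maps described above at $x$ and $y$,
acting on the $d$-th coordinate only.
A free commutative monoid has only one basis.
So, after a permutation, $\pi\theta_d=\theta'_d\pi$ near $x$ for every $d$.
Choose a box $R\ni x$ on which these equalities hold
and which each $\theta_d$ maps into itself.
For $z\in R$, iterating $\prod_{l\neq d}\theta_l$
and passing to the limit gives
\[
\pi(x_1,\dots,x_{d-1},z_d,x_{d+1},\dots,x_n)
=(y_1,\dots,y_{d-1},\pi(z)_d,y_{d+1},\dots,y_n).
\]
Thus $\pi(z)_d$ depends only on $z_d$.
In other words, $\pi|R$ is a product of homeomorphisms
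$\pi_d:R_d\to D_d$, and the $D_d$ are clopen because $\pi(R)$ is.

Let $\psi$ be a prefix replacement between cylinders in $R_d$.
Then $\pi$ conjugates $\id\times\psi\times\id$ to
$\id\times\pi_d\psi\pi_d^{-1}\times\id$,
which must therefore be locally a box map.
So $\pi_d\psi\pi_d^{-1}$ is locally a prefix replacement.
The same applies to $\pi^{-1}$,
and so $\pi_d$ is an isomorphism of groupoids.
\end{proof}

\begin{theorem}[{\cite[Theorem 5.12]{M16}}]\label{classify}
The groupoids $\G$ and $\H$ are isomorphic if and only if
$m=n$ and, after a permutation of the factors of $\H$, the following hold.
\begin{enumerate}
\item $\det(\id-A_d)=\det(\id-B_d)$ for every $d$.
\item There are isomorphisms $\phi_d:\BF(A_d^t)\to\BF(B_d^t)$ with
$\bigotimes_d\phi_d(u_{A_d})=\bigotimes_du_{B_d}$.
\end{enumerate}
In this case $\G_{A_d}$ and $\G_{B_d}$ are Morita equivalent for every $d$.
\end{theorem}
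\begin{proof}
Assume (1) and (2).
By Lemma \ref{cancel}, there are non-empty clopen sets $Z_d\subset X_{B_d}$
with $[Z_d]=\phi_d(u_{A_d})$.
Theorem \ref{oneclassify} gives $\G_{A_d}\cong\G_{B_d}|Z_d$.
This proves the Morita equivalence, and also $\G\cong\H|\prod_dZ_d$.
By (2), the set $\prod_dZ_d$ has the same class as the unit space of $\H$.
Hence $\G\cong\H$ by Lemma \ref{cancel}.

Conversely, let $\pi$ be an isomorphism and apply Proposition \ref{split}.
Choose non-empty clopen sets $Y_d\subset R_d$ with $[Y_d]=u_{A_d}$.
Theorem \ref{oneclassify}, applied to $Y_d$ and $\pi_d(Y_d)$,
gives (1) and isomorphisms $\phi_d$ with $\phi_d(u_{A_d})=[\pi_d(Y_d)]$.
The set $\prod_dY_d$ has the same class as $X$.
So its image $\prod_d\pi_d(Y_d)$ has the same class as $\pi(X)$,
which is (2).
\end{proof}

\subsection{A signature}

In this subsection we are given
additive integer-valued functions $\mu_d$ on the clopen subsets of $X_{A_d}$.
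We assume that, for every $\G_{A_d}$-set $U$,
\begin{equation}\label{invariance}
\mu_d(r(U))-\mu_d(s(U))\in
\begin{cases}2\Z&d=1\text{ or }d=n\\4\Z&1<d<n.\end{cases}
\end{equation}
Put $\mu=\mu_1\otimes\dots\otimes\mu_n$ and
$\nu=\mu_2\otimes\dots\otimes\mu_n$.
For a box $R$ we write $R_+=R_2\times\dots\times R_n$.
When $n=1$, this is a point and $\nu(R_+)=1$.
For a prefix replacement $\theta$ of $X_{A_d}$ and
a clopen subset $E$ of its domain, put
\[
b_\theta(E)=\frac{\mu_d(\theta E)-\mu_d(E)}{2}\in\Z.
\]
This is additive in $E$, and it is even when $1<d<n$.

Order the edges of each graph, and order $X_{A_d}$ lexicographically.
Prefix replacements are increasing,
and of two disjoint cylinders one lies below the other.
We now count the pairs $x<y$ in $E\times F$
as if every clopen set $C$ had $\mu_d(C)$ elements.
For clopen sets $E,F\subset X_{A_d}$,
take a partition into cylinders such that $E$ and $F$ are unions of its members,
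and put
\[
\omega_d(E,F)=\sum_{C\subset E,\ C'\subset F,\ C<C'}\mu_d(C)\mu_d(C')
+\sum_{C\subset E\cap F}\binom{\mu_d(C)}{2},
\]
where $C,C'$ run over the partition.
Since $\binom{x+y}{2}=\binom{x}{2}+\binom{y}{2}+xy$ for all integers $x,y$,
this does not depend on the partition.
It is additive in each variable.
From $2\binom{x}{2}=x^2-x$ and
$\binom{x+2b}{2}\equiv\binom{x}{2}+b\pmod2$ we get
\begin{align}
\omega_d(E,F)+\omega_d(F,E)&=\mu_d(E)\mu_d(F)-\mu_d(E\cap F),\label{sym}\\
\omega_d(\theta E,\theta F)&\equiv\omega_d(E,F)+b_\theta(E\cap F)\pmod2
\label{move}
\end{align}
for every prefix replacement $\theta$ defined on $E\cup F$.
The corresponding count for the lexicographic order on $X$ is
\[
\omega(R,Q)=\sum_{d=1}^n\Bigl(\prod_{l<d}\mu_l(R_l\cap Q_l)\Bigr)
\,\omega_d(R_d,Q_d)\,\Bigl(\prod_{l>d}\mu_l(R_l)\mu_l(Q_l)\Bigr)
\]
for boxes $R$ and $Q$.
Being a sum of tensor products of bi-additive forms,
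$\omega$ is additive under subdivision of either box.

\begin{lemma}\label{omega}
Let $R$ and $Q$ be disjoint boxes.
\begin{enumerate}
\item $\omega(R,Q)+\omega(Q,R)=\mu(R)\mu(Q)$.
\item If a box map $\theta=\theta_1\times\dots\times\theta_n$
is defined on both, then
\[
\omega(\theta R,\theta Q)\equiv\omega(R,Q)
+b_{\theta_1}(R_1\cap Q_1)\,\nu(R_+)\nu(Q_+)\pmod2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1)
By \eqref{sym}, the sum telescopes to $\mu(R)\mu(Q)-\mu(R\cap Q)$.

(2)
By \eqref{move}, the $d$-th term of $\omega$ changes modulo $2$ by
\[
\Bigl(\prod_{l<d}\mu_l(R_l\cap Q_l)\Bigr)\,b_{\theta_d}(R_d\cap Q_d)\,
\Bigl(\prod_{l>d}\mu_l(R_l)\mu_l(Q_l)\Bigr).
\]
This is even for $1<d<n$.
It is zero for $d=n$, because some $R_l\cap Q_l$ is empty.
\end{proof}

Every $\gamma\in[[\G]]$ has an \emph{adapted} partition $\cP$,
that is, a partition of $X$ into boxes on each of which $\gamma$ is a box map.
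Define an element of $\Z_4$ by
\begin{equation}\label{chi}
\chi(\gamma)=2\sum_{\{R,Q\}}
\bigl(\omega(\gamma R,\gamma Q)-\omega(R,Q)\bigr)
+\sum_{R\in\cP}\frac{\mu_1((\gamma R)_1)-\mu_1(R_1)}{2}\,\nu(R_+)^2.
\end{equation}
The first sum runs over unordered pairs of distinct members of $\cP$.
Its terms are symmetric in $R$ and $Q$ modulo $2$, by Lemma \ref{omega} (1).

\begin{proposition}\label{signature}
The formula \eqref{chi} does not depend on $\cP$,
and it defines a homomorphism $\chi:[[\G]]_\ab\to\Z_4$
such that $\chi(j([E]))=2\mu(E)$ for every clopen set $E\subset X$.
\end{proposition}
\begin{proof}
Any two adapted partitions are refined by
the partition given by paths of a large fixed length.
So it is enough to replace one member $R$
by a product partition $\{C_k\times E_l\}$,
where the $C_k$ partition $R_1$ and the $E_l$ partition $R_+$.
Let $\theta$ be the first factor of $\gamma|R$.
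By additivity, the pairs involving another member of $\cP$
contribute the same amount as before.
By Lemma \ref{omega} (2), the new pairs inside $R$ contribute
\[
2\sum_kb_\theta(C_k)\sum_{l<l'}\nu(E_l)\nu(E_{l'})
=2b_\theta(R_1)\sum_{l<l'}\nu(E_l)\nu(E_{l'}).
\]
The second sum in \eqref{chi} changes by
\[
b_\theta(R_1)\Bigl(\sum_l\nu(E_l)^2-\nu(R_+)^2\Bigr)
=-2b_\theta(R_1)\sum_{l<l'}\nu(E_l)\nu(E_{l'}).
\]
The two changes cancel.

Given $\gamma$ and $\gamma'$,
choose $\cP$ adapted to $\gamma'$ with $\gamma'\cP$ adapted to $\gamma$.
Box maps preserve $\nu(R_+)$ modulo $2$, hence $\nu(R_+)^2$ modulo $4$.
So both sums telescope, and $\chi(\gamma\gamma')=\chi(\gamma)+\chi(\gamma')$.

It suffices to check the last formula for a box $R\neq X$.
Let $\tau$ exchange $R$ with a disjoint box $Q$ by a box map,
and take an adapted partition containing $R$ and $Q$.
The terms of $R$ and $Q$ in the second sum cancel.
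For any third member $Q'$, so do the terms of $\{R,Q'\}$ and $\{Q,Q'\}$.
What remains is
$2(\omega(Q,R)-\omega(R,Q))\equiv2\mu(R)\mu(Q)\equiv2\mu(R)\pmod4$.
\end{proof}

\subsection{Abelianization}

The next lemma is Matui's argument (\cite[Lemmas 5.21 and 5.22]{M16}),
carried out directly in $\G$.

\begin{lemma}\label{vanish}
Let $a=a_1\otimes\dots\otimes a_n$ with $a_d\in H_0(\G_{A_d})$.
If $2a_d=0$ for three values of $d$, then $j(a)=0$.
\end{lemma}
\begin{proof}
We may assume that these values are $1,2,3$.
Choose non-empty clopen sets $Y_d$ with $[Y_d]=a_d$,
and put $Y=\prod_dY_d$ and $T=\{0,1,2\}$.
For $d\leq3$, Lemma \ref{cancel} gives
a $\G_{A_d}$-isomorphism $Y_d\to Y_d\times T$.
Letting it act on the $d$-th coordinate,
we get a $\G$-isomorphism $u_d:Y\to Y\times T$.
For $c\neq d$ we have
\[
(u_c\times\id_T)\,u_d=\sigma\,(u_d\times\id_T)\,u_c,
\]
where $\sigma$ exchanges the last two coordinates of $Y\times T\times T$.
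As $\sigma$ exchanges three pairs of sheets, $\cl{\sigma}=j(a)$.
Put $\beta=u_d^{-1}u_c\in[[Y]]$.
The equality above shows that $\sigma$ is conjugate to
$(\beta\times\id_T)(u_c\beta^{-1}u_c^{-1})$.
Hence $j(a)=3\cl{\beta}-\cl{\beta}=2\cl{u_d^{-1}u_c}$.
Now $(u_1^{-1}u_2)(u_2^{-1}u_3)=u_1^{-1}u_3$ gives $j(a)+j(a)=j(a)$.
\end{proof}

We return to the notation of Section \ref{homology}.
Call $d$ \emph{exceptional} for $\bi$ if $m(d,i_d)\in4\Z+2$.
Let $J_0$ be the set of $\bi\in J$ for which all $m(d,i_d)$ are even
and at most two indices are exceptional.
Put $S_0=\bigoplus_{\bi\in J_0}S(\bi)$.

\begin{theorem}[{\cite[Theorem 5.23]{M16}}]\label{abel}
Let $\G=\G_{A_1}\times\dots\times\G_{A_n}$.
\begin{enumerate}
\item The kernel of $j$ is $\bigoplus_{\bi\notin J_0}S(\bi)\otimes\Z_2$,
and the sequence
\[
0\longrightarrow S_0\otimes\Z_2\stackrel{j}{\longrightarrow}[[\G]]_\ab
\stackrel{I}{\longrightarrow}H_1(\G)\longrightarrow0
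\]
is exact.
\item This extension splits over the summand $L$ of \eqref{Kunneth}.
\item For $\bi\in J$ and $\bi'\in J_0$,
its component in $\Ext(T_d(\bi),S(\bi')\otimes\Z_2)$,
a group of order at most two, is nonzero if and only if
$\bi=\bi'$, there are two exceptional indices for $\bi$,
and $d$ is the smaller of them.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\bi\notin J_0$.
If some $m_d$ is odd, then $S(\bi)\otimes\Z_2=0$.
Otherwise there are three exceptional indices.
Multiplying the three corresponding generators by the odd numbers $m_d/2$
does not change $j(a_\bi)$,
and so $j(a_\bi)=0$ by Lemma \ref{vanish}.

Let $\bi\in J_0$.
Let $p$ be its smallest exceptional index, or $p=1$ if there is none.
Reorder the factors so that $p$ comes first and
the other exceptional index, if any, comes last.
By \eqref{mueta}, the functions $\mu_d=\mu_{d,i_d}$ then satisfy
\eqref{invariance}.
Proposition \ref{signature} gives $\chi_\bi:[[\G]]_\ab\to\Z_4$ with
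\[
\chi_\bi(j(a_{\bi'}))=\begin{cases}2&\bi'=\bi\\0&\bi'\neq\bi.\end{cases}
\]
Together with Theorem \ref{AH}, this proves (1).

Next we reduce $\chi_\bi$ modulo $2$.
Write $\gamma=\theta(U)$,
where $U$ is a disjoint union of sets $U_{a,1}\times\dots\times U_{a,n}$
giving box maps, with the factors in their original order.
By \eqref{chi} and \eqref{mueta},
\[
\chi_\bi(\gamma)\equiv\frac{m_p}{2}\sum_a\eta_p(U_{a,p})
\prod_{l\neq p}\mu_l(s(U_{a,l}))\pmod2.
\]
By \eqref{AW}, the sum is congruent to the coordinate $z_p$
of the image $z\in Z_\bi$ of $1_U$.
So $\chi_\bi\equiv\ep_\bi\circ I\pmod2$,
where $\ep_\bi:H_1(\G)\to\Z_2$ is the projection onto $H_1(P_\bi)$
followed by $z\mapsto(m_p/2)z_p$.
Thus $I$ and the $\chi_\bi$ define a homomorphism
\begin{equation}\label{pullback}
[[\G]]_\ab\longrightarrow\left\{(h,t)\in H_1(\G)\times\Z_4^{J_0}\ \middle|\
t_\bi\equiv\ep_\bi(h)\bmod2\ \text{ for all }\bi\in J_0\right\}.
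\end{equation}
It maps $j(S_0\otimes\Z_2)$ bijectively onto $\{0\}\times(2\Z_4)^{J_0}$,
and it induces the identity on the quotient $H_1(\G)$.
So it is an isomorphism.
This means that the $S(\bi)\otimes\Z_2$ component of our extension is
the pullback of $0\to\Z_2\to\Z_4\to\Z_2\to0$ along $\ep_\bi$.

It remains to evaluate $\ep_\bi$ on the basis of $Z_\bi$.
If there is no exceptional index, then $m_p/2$ is even.
If there is one, then $\sum_dm_dz_d=0$ forces $z_p$ to be even.
In both cases $\ep_\bi=0$.
Suppose that there are two.
Then $g$, and $g_d$ for $d\leq p$, lie in $4\Z+2$,
while $m_d\in4\Z$ for $d<p$.
The $p$-th coordinate of $z^{(d)}$ is zero if $m_d=0$ or $d>p$.
By \eqref{basis}, it is even if $d<p$ and odd if $d=p$.
So $\ep_\bi$ vanishes on every summand of \eqref{Kunneth}
except $T_p(\bi)\cong\Z_g$.
On that summand it is onto, and it does not lift to $\Z_4$
because $4$ does not divide $g$.
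This proves (2) and (3).
\end{proof}

The group $nV_{k,r}$ is the topological full group of
a product of $n$ SFT groupoids, each with $H_0\cong\Z_{k-1}$
(see \cite[Remark 5.13]{M16}).
Here $H_1(\G)\cong(\Z_{k-1})^{n-1}$, and we obtain the following.

\begin{corollary}[{\cite[Theorem 5.20]{M16}}]
For $n\geq1$, $k\geq2$ and $r\geq1$,
\[
(nV_{k,r})_\ab\cong\begin{cases}
(\Z_{k-1})^{n-1}\oplus\Z_2
&k\in4\Z+1,\text{ or }k\in4\Z+3\text{ and }n=1\\
\Z_{2k-2}&k\in4\Z+3\text{ and }n=2\\
(\Z_{k-1})^{n-1}&\text{otherwise.}
\end{cases}
\]
\end{corollary}

\begin{remark}
By Theorem \ref{abel} (1), $j$ fails to be injective exactly when
$H_0(\G)\otimes\Z_2\neq0$ and
at least three of the groups $H_0(\G_{A_d})$ have $\Z_2$ as a direct summand.
In the arXiv version of \cite{M16},
the first condition is omitted from Corollary 5.24,
and the two cases of Theorem 5.20 (1) are interchanged.
\end{remark}

\end{document}
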